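\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\title{On the antisymmetry of the second eigenfunctions of the $p$-Laplacian on a ball of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $p>1$ and all sufficiently large $N$, we determine the second Dirichlet eigenfunctions of the $p$-Laplacian on the unit ball in $\R^N$. They are the odd reflections of the first eigenfunctions of half-balls. This proves a conjecture of Anoop, Dr\'abek and Sasi in all but finitely many dimensions for each $p$, and shows that in these dimensions the second eigenvalue has multiplicity at least $N$. The proof combines a Weierstrass field with concentration of measure. We also list some problems that remain open.
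\end{abstract}

\section{Introduction}
Let $B$ be the open unit ball in $\R^N$ and let $1<p<\infty$. We study the eigenvalue problem
\begin{equation}\label{evp}
-\Delta_pu=\la|u|^{p-2}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. It has a least eigenvalue $\la_1$ and a least eigenvalue $\la_2$ above $\la_1$. These are the first two terms of the sequence $\{\mu_j\}$ of minimax eigenvalues defined by the Krasnoselskii genus.

Let $\tau_1$ be the first eigenvalue of the half-ball $B^+=B\cap\{x_N>0\}$, with positive eigenfunction $w$. The odd reflection $\Psi_1$ of $w$ solves \eqref{evp}, so $\la_2\le\tau_1$. When $p=2$, separation of variables gives equality. Anoop, Dr\'abek and Sasi \cite[Remark 4.2]{ADS} conjectured that $\la_2=\tau_1$ for every $p$, and that the nodal domains of every second eigenfunction are half-balls.

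Several weaker properties are known for $p\ne2$. Second eigenfunctions are not radial. This was proved for the disc in \cite{Parini} ($p$ near $1$) and \cite{BDG} (all $p$), and for every $N$ in \cite{ADS}. Their nodal sets reach $\partial B$ by a theorem of Bobkov and Kolonitskii \cite{BK}; see also \cite{Bobkov}. Axial symmetry was studied by Bartsch, Weth and Willem \cite{BWW}. Audoux, Bobkov and Parini \cite[Theorem 1.1]{ABP} proved that
\begin{equation}\label{chain}
\la_2=\mu_2\le\dots\le\mu_{N+1}\le\tau_1 .
\end{equation}
For the related Lane--Emden problem, least energy nodal solutions are odd when the equation is close to linear \cite{GT}. Oddness does not follow from the symmetry of the ball alone: it fails for the Brezis--Nirenberg problem when $6\le N\le25$ \cite{BN}. Our main result is the following.

\begin{theorem}\label{T1}
For every $p\in(1,\infty)$ there is $N_0(p)$ such that $\la_2=\tau_1$ for all $N\ge N_0(p)$. Moreover, for such $N$ every eigenfunction corresponding to $\la_2$ is a multiple of a rotation of $\Psi_1$. In particular it is odd, and its nodal domains are two half-balls.
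\end{theorem}

No restriction on $p$ is needed. However, we do not compute $N_0(p)$, and our argument does not settle the dimensions below it. The theorem has the following consequences.

\begin{theorem}\label{T2}
Let $N\ge N_0(p)$. Then $\mu_2=\dots=\mu_{N+1}=\tau_1$, and any two disjoint nonempty open subsets of $B$ satisfy $\max\{\la_1(\Omega_1),\la_1(\Omega_2)\}\ge\tau_1$.
\end{theorem}

The idea of the proof is as follows. After spherical symmetrization, one of the two nodal domains is on average no larger than $B^+$. We compare its eigenfunction with a family obtained from $w$ by shifting the latitude and changing the amplitude. Weierstrass's formula expresses the energy as a nonnegative excess, a first order term of the right sign, and errors. In high dimension, $w^p\,dx$ has angular width $N^{-1/2}$ but radial width only $N^{-2/3}$. This separation of scales makes each error a small multiple of the excess itself. Hence the excess vanishes, which gives an exact conclusion for each large $N$.

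Section 2 collects elementary inequalities and estimates for the radial first eigenfunction. Section 3 is devoted to $w$. Section 4 contains the comparison argument, the proofs of both theorems and some open problems.

\section{Preliminary}
Throughout, $p$ is fixed and $N$ is large. The constants $c,C$, and those implicit in $\les,\ges,\approx$, depend only on $p$. The symbol $o(1)$ refers to $N\to\infty$. We put
\begin{gather*}
\La=\tau_1,\quad n=N-2,\quad \kappa=\frac{N-p}p,\quad\gamma=N^{2/3},\quad\beta=N^{-0.55},\\
\delta=\frac1{200p},\quad T=N^{1/2+\delta},\quad t_0=N^{-\delta},\quad\alpha=t_0/T .
\end{gather*}
Thus $1/\gamma\ll\beta\ll\alpha\ll N^{-1/2}$. We write $r=|x|=e^s$, $z=x_N=r\sin\theta$ and $\rho=r\cos\theta$, with $|\theta|\le\pi/2$. Until the proof of Theorem \ref{T1}, functions depend only on $(r,\theta)$, and $dx$ is normalized as $\rho^nd\rho\,dz=r^N\cos^n\theta\,ds\,d\theta$. Nonnegative functions are extended by zero. Let $E_\la(Z)=\int(|\nabla Z|^p-\la|Z|^p)$.

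Eigenfunctions of \eqref{evp} belong to $C^1(\overline B)$ \cite{Lieberman}. We use the following characterization of $\la_2$; see \cite[Lemma 1.1]{Bobkov}.

\begin{proposition}\label{char}
If $u\in W^{1,p}_0(B)$ changes sign, then the larger of the Rayleigh quotients of $u^+$ and $u^-$ is at least $\la_2$. In case of equality, $au^+-bu^-$ is a second eigenfunction for some $a,b>0$.
\end{proposition}

Set $\sigma(\xi)=|\xi|^{p-2}\xi$, $\ph_a(y)=(a+y)^{p-2}y^2$ and
$$D(\xi,\zeta)=|\xi|^p-|\zeta|^p-p\,\sigma(\zeta)\cdot(\xi-\zeta).$$
The following inequalities are standard; see \cite{DE}. For $y\ge0$, $0\le F\le1$ and $\ep>0$,
\begin{gather}
D(\xi,\zeta)\approx D(\zeta,\xi)\approx\ph_{|\xi|}(|\xi-\zeta|),\qquad D(\xi,\zeta)\les D(\xi,\xi')+D(\xi',\zeta),\label{tri}\\
Fy\,|\sigma(\xi)-\sigma(\zeta)|\le\ep F^{\min\{2,p'\}}D(\xi,\zeta)+C_\ep\ph_{|\xi|}(y),\label{Y1}\\
Fy\,|\sigma(\xi)-\sigma(\zeta)|\le\ep F^2D(\xi,\zeta)+C_\ep(|\xi|+|\zeta|)^{p-2}y^2.\label{Y2}
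\end{gather}
Taking $\zeta=0$ in \eqref{Y1} if $p\le2$, and in \eqref{Y2} if $p>2$, gives
\begin{equation}\label{Y3}
Fy\,a^{p-1}\le\ep F^2a^p+C_\ep\ph_a(y).
\end{equation}
For $Z\ge0$ let $\xi_Z=\nabla Z/Z$, and for a vector field $\zeta$ let $q[\zeta]=-\dv\sigma(\zeta)-(p-1)|\zeta|^p$. Then $q[\xi_Z]=-\Delta_pZ/Z^{p-1}$. We need two forms of Picone's identity \cite{AH}:
\begin{gather}
E_\la(Z)=\int Z^p\big(D(\xi_Z,\zeta)+q[\zeta]-\la\big),\label{P1}\\
\dv\big(Z^p(\sigma(\xi_Z)-\sigma(\zeta))\big)=Z^p\big(D(\xi_Z,\zeta)+q[\zeta]-q[\xi_Z]\big).\label{P2}
\end{gather}
In our applications $Z^p\sigma(\zeta)$ vanishes on the boundary of $\{Z>0\}$ away from the origin. The singularities at the origin and on the axis are powers of $1/r$ and $1/\rho$ of bounded order, which are harmless for large $N$. For a cutoff $0\le g\le1$, \eqref{tri} gives
\begin{equation}\label{cut}
(g^2Z)^pD(\xi_{g^2Z},\zeta)\les Z^p\big(D(\xi_Z,\zeta)+\ph_{|\xi_Z|}(|\nabla g|)\big).
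\end{equation}

Let $\Phi_1$ be the positive first eigenfunction of $B$, with $\int\Phi_1^p=1$. It is radial. First eigenfunctions of bounded convex domains are log-concave \cite{Sakaguchi,KN}.

\begin{lemma}\label{eig}
We have $\kappa^p\le\la_1\le\kappa^p+CN^{p-2}\gamma^2$ and $\La\le\la_1+CN^{p-1}$. Also $\int\Phi_1^p(r^{-p}-1)\les1/\gamma$.
\end{lemma}
\begin{proof}
The field $\zeta=-\kappa x/r^2$ has $q[\zeta]=\kappa^p/r^p$, so \eqref{P1} gives Hardy's inequality and $\la_1\ge\kappa^p$. Fix a bump function $g$ supported in $(0,1)$. Applying \eqref{P1} and \eqref{cut} to $r^{-\kappa}g(\gamma(1-r))^2$ gives the upper bound for $\la_1$. Hardy's inequality for $\Phi_1$ then gives the last assertion.

The function $k=|\xi_{\Phi_1}|$ satisfies
\begin{equation}\label{ode}
(r^{N-1}k^{p-1})'=r^{N-1}\big(\la_1+(p-1)k^p\big),
\end{equation}
so $k\ges N$ for $r\ge1/3$. The test function $\Phi_1g(\sqrt N\theta)^2$ yields $\La-\la_1\les\int\Phi_1^p\ph_k(\sqrt N/r)$. For $p>2$ this is $O(N^{p-1})$ by H\"older's inequality. For $p\le2$, the region $r\ge1/2$ contributes $O(N^{p-1})$, and the rest contributes $O(N^{p/2}/\gamma)$.
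\end{proof}

Let $\Phi(x)=\Phi_1(x/(1+1/N))$. By \eqref{ode}, if $k\ge CN$ at some $r\ge1/2$, then $k$ blows up within a distance $O(1/k)$. Since $k$ is increasing, it follows that $|\xi_\Phi|\les N$ in $B$. Fix a smooth cutoff $\chi_0(\rho)$ equal to $1$ for $\rho\le0.8$ and to $0$ for $\rho\ge0.9$. Define the field $\xi_0$ and the functions $H,G$ by
\begin{gather*}
\sigma_0=\sigma(\xi_0)=(1-\chi_0)\sigma(\xi_\Phi)+\chi_0\sigma(\zeta_0),\qquad\sigma(\zeta_0)=-\kappa^{p-1}\min\{1,2\rho\}e_\rho,\\
H(\xi)=D(\xi,\xi_0)+\chi_0N^p,\qquad G(\xi)=H(\xi)+N^{p-1}.
\end{gather*}
Then $|\xi_0|\les N\rho^{1/(p-1)}$ and $|\xi_0-\xi_\Phi|\les\chi_0N$, and $|\xi_0|\approx N$ for $\rho\ge1/2$. A direct computation gives
\begin{equation}\label{zeta}
q[\zeta_0]\ge\kappa^p\big(p/\max\{\rho,\tfrac12\}-p+1\big)-CN^{p-1}.
\end{equation}
By Lemma \ref{eig} and the convexity of $|\sigma|^{p'}$ we obtain
\begin{equation}\label{ref}
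D(\xi,\xi_0)+q[\xi_0]-\La\ge cH(\xi)-CN^{p-1}.
\end{equation}
We call $\xi$ \emph{typical} at $x$ if $\rho>0.8$ and $N/C\le|\xi|\le CN$, for a fixed large $C$. By \eqref{tri},
\begin{equation}\label{typ}
H(\xi)\ges N^{p-2}|\xi-\xi_\Phi|^2\ \text{ if $\xi$ is typical},\qquad H(\xi)\ges N^p+|\xi|^p\ \text{ otherwise}.
\end{equation}
In particular, for $0<a\le N$,
\begin{equation}\label{H2}
N^{p-2}a|\xi-\xi_\Phi|\le\ep N^{p-2}a^2+C_\ep H(\xi).
\end{equation}
Finally, \eqref{P1}, \eqref{ref} and Hardy's inequality (after a cutoff in $r$) give
\begin{equation}\label{H3}
c\int Z^pH(\xi_Z)\le E_\La(Z)+CN^{p-1}\int Z^p,\qquad\int_{r\le0.7}Z^p(N/r)^p\les\int Z^pH(\xi_Z).
\end{equation}

Let $m$ be the probability measure on $(0,1+1/N)$ proportional to $\Phi^pr^{N-1}dr$. We use the isoperimetric inequality of Kannan, Lov\'asz and Simonovits \cite{KLS}: if $\nu$ is a log-concave probability measure and $f\ge0$ vanishes on a set of measure at least $1/4$, then, for any point $x_0$,
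\begin{equation}\label{KLS}
\int f\,d\nu\le C\int|x-x_0|\,d\nu\int|\nabla f|\,d\nu .
\end{equation}

\begin{lemma}\label{hole}
Suppose that on each ray of latitude $\theta\le\theta_0$ the function $Z\ge0$ vanishes on a set of $m$-measure at least $1/2$. Then
$$\int_{\theta\le\theta_0}Z^p\Big(N^{p-2}\beta^{-2}+\ph_{|\xi_Z|}\big(1/(\beta r)\big)\Big)\les N^{-1/5}\int Z^pH(\xi_Z).$$
\end{lemma}
\begin{proof}
The measure $m$ is log-concave and $\int|r-1|\,dm\les1/\gamma$. Applying \eqref{KLS} to $(Z/\Phi)^p$ on each ray and using \eqref{H2} with $a=\gamma$, we get $N^{p-2}\gamma^2\int_{\theta\le\theta_0}Z^p\les\int Z^pH(\xi_Z)$. Since $(\beta\gamma)^{-2}\le N^{-1/5}$, this bounds the first term, and also the second where $\xi_Z$ is typical. Elsewhere, $\ph_{|\xi|}(1/(\beta r))\les(\beta N)^{-1}(|\xi|^p+(N/r)^p)$, and \eqref{typ} and \eqref{H3} apply.
\end{proof}

\section{The first eigenfunction of the half-ball}
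We normalize $w$ so that $\mu=w^pdx$ is a probability measure, and put
$$v=\log w,\quad k=|\nabla v|,\quad K=rk,\quad\ell=v_\theta,\quad P=-v_\rho,\quad d(s)=\min\{1/N,|s|\}.$$
The function $v$ is concave and axially symmetric, so $P\ge0$. Spherical symmetrization and simplicity of the first eigenvalue give $\ell\ge0$. On the flat face we define
$$\omega(s)=r^N|\nabla w|^p\big|_{\theta=0},\qquad s<0 .$$

\begin{lemma}\label{point}
The following hold.
\begin{itemize}
\item[\rm(i)] $k^{p-2}|D^2v|\les\La+k^p$ where $k>0$, and $\sigma(\nabla v)$ is locally Lipschitz.
\item[\rm(ii)] $k\ges N\rho^{1/(p-1)}$ for $0<\theta\le1.2$, and $\ell>0$ for $0<\theta<\pi/2$.
\item[\rm(iii)] $K\les N+1/\theta+1/|s|$ for $0<\theta\le1.2$, and $\ell\les N$ for $1/2\le\theta\le1.2$.
\item[\rm(iv)] There is $c_0>0$ such that $\ell\approx K\approx1/\theta$ and $w^pr^{N-p}\approx\omega(s)\theta^p$ for $0<\theta\le c_0d(s)$. Also $\omega(s')\approx\omega(s)$ for $|s'-s|\le d(s)/2$.
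\item[\rm(v)] If $p>2$ and $f\ge0$ is bounded and locally Lipschitz in $B^+$, then
$$\La\int fw^pk^{2-p}\les\int w^p(fk^2+k|\nabla f|).$$
\end{itemize}
\end{lemma}
\begin{proof}
The equation reads $-\dv\sigma(\nabla v)=\La+(p-1)k^p$. Since $D^2v\le0$, this gives (i).

For (ii), fix $x$. The function $v$ does not decrease when we increase $\theta$ and then decrease $\rho$. Hence there is a disc in the $(\rho,z)$-plane, of radius $c\rho/N$ and within $\rho/N$ of $x$, on which $v(x)\le v\le v(x)+k(x)\rho/N$. By concavity, $k\les k(x)$ on the disc of half the radius. Testing the equation on that disc gives $\La\les k(x)^{p-1}N/\rho$. With constants depending on $\theta$, the same argument shows that $k>0$ off the axis. Then $\ell>0$ by the strong maximum principle for \eqref{lin} below.

In the variables $(Ns,N\theta)$, with $|\theta|\le1.3$, the function $w$ solves a planar $p$-Laplace equation with lower order terms whose coefficients are smooth and bounded independently of $N$. The first bound in (iii) follows from Harnack's inequality and the interior gradient estimate. Together with Hopf's lemma and the boundary $C^{1,a}$ estimate on boxes of size $d(s)$, they give (iv); see \cite{Trudinger,Vazquez,Lieberman}. In the same way, near $\{s=0,\ 1/2\le\theta\le1.2\}$ the normal derivative of $w$ is comparable to its local maximum. The equation is uniformly elliptic there, and Schauder estimates give $|w_\theta|\les Nw$.

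Assertion (v) is an inequality of Damascelli--Sciunzi type \cite{DS}. Let $\sigma=\sigma(\nabla v)$ and $b=(p-2)/(p-1)<1$. Concavity gives $0\le-\sigma\cdot(D\sigma)\sigma\le-|\sigma|^2\dv\sigma$. Therefore
$$-\dv\big((|\sigma|^2+\ep)^{-b/2}\sigma\big)\ge(1-b)\La(|\sigma|^2+\ep)^{-b/2}.$$
Multiply by $fw^p$, integrate by parts and let $\ep\to0$.
\end{proof}

\begin{lemma}\label{cheeger}
Let $|a|\le\alpha$, and let $\nu_a=w(r,\theta+a)^pdx$ on $\K_a=B\cap\{\rho>1/2,\ 0<\theta+a<0.7\}$. If $f\ge0$ and $\mu(f>0)\le2/3$, then $\int f\,d\nu_a\les N^{-1/2}\int|\nabla f|\,d\nu_a$.
\end{lemma}
\begin{proof}
By \eqref{P1} and \eqref{zeta}, $\int(1-\rho)\,d\mu\les1/\gamma$. By \eqref{H2} and \eqref{H3}, $n\int\tan\theta\,d\mu=p\int\ell\,d\mu\les\sqrt N$. The marginals of $\mu$ in $\rho$ and $z$ are log-concave. Hence
\begin{equation}\label{tails}
\mu(1-\rho\ge y)\les e^{-c\gamma y},\qquad\mu(z\ge y)\les e^{-c\sqrt Ny}.
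\end{equation}
The substitution $\psi=\theta+a$ changes the volume element by the factor $\exp O(N\alpha(\psi+\alpha))$, and $N\alpha=o(\sqrt N)$. So $\nu_a$ has mass $1+o(1)$, and its mean distance from $(\rho,z)=(1,0)$ is $O(N^{-1/2})$. Since $w$ is monotone in $\theta$, also $\|\nu_a-\mu\|=o(1)$. The measure $\nu_a$ is log-concave in the $(\rho,z)$-plane, so \eqref{KLS} applies.
\end{proof}

The remaining lemmas show that $w$ grows steadily away from the flat face.

\begin{lemma}\label{thick}
We have $\ell\ges1/\theta$ for $\rho\ge1/2$ and $0<\theta\le2\beta$.
\end{lemma}
\begin{proof}
In the $(\rho,z)$-plane, $A:D^2v+nv_\rho/\rho+Q(k)=0$, where $A=I+(p-2)\nu\otimes\nu$, $\nu=\nabla v/k$ and $Q(k)=(p-1)k^2+\La k^{2-p}$. Let $y=z+\ep$ and $X=(-y,\rho)$. Differentiating along the planar rotation field $X$, we see that $f=X\cdot\nabla v=\ell+\ep P$ satisfies
\begin{equation}\label{lin}
\mathcal Lf:=A:D^2f+\mathbf b\cdot\nabla f=\frac{nf}{\rho^2},\qquad
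\mathbf b=\frac n\rho e_\rho+Q'(k)\nu+\frac{2(p-2)}kv_{\nu\nu^\perp}\nu^\perp .
\end{equation}
Let $\zeta(\rho)=N^{-0.52}\zeta_1(\rho)$, where $\zeta_1$ is a fixed smooth nondecreasing function with $\zeta_1(1/4)=0$, $\zeta_1>0$ for $\rho>1/4$, and $\zeta_1=1$ for $\rho\ge1/2$. On $B^+\cap\{\rho>1/4,\ y<\zeta\}$ consider $\Psi=c_1(1/y-1/\zeta)$, with $c_1$ small. We claim that $f\ge\Psi$. Letting $\ep\to0$ then proves the lemma.

By concavity, $k$ and hence $f$ tend to $+\infty$ at $\partial B^+$. So if the claim fails, $f-\Psi$ has a negative interior minimum. There $f<c_1/y$, $\nabla f=\nabla\Psi$ and $\mathcal L\Psi\le n\Psi/\rho^2=o(c_1/y^3)$. By Lemma \ref{point}, $k\ges N$ and $|D^2v|\les k^2$. We also have $D^2v\,X=\nabla\Psi+O(k)$ and $X\cdot\nu=f/k$. Thus
$$|v_{\nu\nu^\perp}|/k\les\min\{k,\ |\nabla\Psi|/k+1+f\}\les\sqrt{c_1}/y .$$
Next, $-4yk\le v_z\le4f$ and $|Q'|\les k$, and $Q'>0$ when $k\ge CN$. Hence $Q'\nu_z\le C(f+Ny)$, and so $\mathbf b\cdot e_z\le C\sqrt{c_1}/y$.

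The $\rho$-derivatives of $\Psi$ vanish unless $\rho\le1/2$. In that case Lemma \ref{point}(iv) forces $z\ges1/N$ at the minimum, so $|\mathbf b|\les N$ by Lemma \ref{point}(iii). Since $N\zeta^2=o(1)$, these derivatives contribute $o(c_1/y^3)$. Altogether
$$\mathcal L\Psi\ge\big(2\min\{1,p-1\}-C\sqrt{c_1}-o(1)\big)c_1/y^3,$$
a contradiction.
\end{proof}

The function $w_z(\rho,0)$ is log-concave and nonincreasing in $\rho$, so $\omega$ is log-concave in $s$. Let $s_0$ be its median and let
$$R(s)=\frac1{\omega(s)}\min\Big\{\int_{-\infty}^s\omega,\ \int_s^0\omega\Big\}.$$
Log-concavity implies that $R$ is maximal at $s_0$, that $R|(\log\omega)'|\le1$, and that $|R'|\le2$. Hence $R(s)\le2|s|$, and $\omega(s')\approx\omega(s)$ for $|s'-s|\le R(s)/4$. By Fubini's theorem,
\begin{equation}\label{1d}
\int|f-f(s_0)|\,\omega\,ds\le\int|f'|R\,\omega\,ds .
\end{equation}

\begin{lemma}\label{width}
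We have $R\les\gamma^{-1}\log N$. There is $r_0=r_0(p)>0$ such that $R\le2/N$ for $r\le r_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{point}(iv) and concavity, $|\partial_\rho\log w_z(\rho,0)|\les N$ for $\rho\le1/2$. So $(\log\omega)'\ge N/2$ for $r\le r_0$. This gives the second assertion, and also $R\les1$ and $|s_0|\les1$.

Let $S^+$ be the upper hemisphere. The Pohozaev identities \cite{DMS} for dilations and for vertical translations read
$$(p-1)\int_{S^+}|\nabla w|^p=p\La,\qquad\int_{\{z=0\}}|\nabla w|^p=\int_{S^+}z|\nabla w|^p .$$
On $S^+$, $|\nabla w|$ is nondecreasing in $\theta$, so the last integral is at least $c\La/\sqrt N$. Hence $\int\omega\ges1$ and $\omega(s_0)\ges1$. We may assume that $R_0=R(s_0)\ge8/N$. By Lemma \ref{point}(iv) and monotonicity in $\theta$, we have $w^pr^N\ge N^{-C}$ for $R_0/8\le s_0-s\le R_0/4$ and $\theta\ge c_0/N$. Thus $\mu(1-\rho\ge cR_0)\ge N^{-C}$, and \eqref{tails} gives $\gamma R_0\les\log N$.
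\end{proof}

Put $b(s)=\max\{R(s)/\log^2N,\ c_0d(s)\}$ and $j(y)=\min\{y^2,y\}$. Note that $b\les1/\gamma$ and $|b'|\les1$.

\begin{lemma}\label{wedge}
For $0<\theta\le b(s)$ and $y\ge0$ we have $w^pr^{N-p}\ph_K((1+\ell)y)\ges\omega(s)j(y)$.
\end{lemma}
\begin{proof}
For $\theta\le c_0d(s)$ this follows from Lemma \ref{point}(iv). Otherwise $d(s)=1/N$, $R=R(s)\ge c_0N^{-1}\log^2N$, $r\ge r_0$ and $\theta>\theta_0:=c_0/N$. Then $K\approx N$, and it is enough to show that
\begin{equation}\label{goal}
w(s,\theta)^p(1+\ell)^2\ges N^2w(s,\theta_0)^p .
\end{equation}
We may therefore assume that $w(s,\theta)\le N^2w(s,\theta_0)$. The function $f=v+\kappa s$ is concave in $r$. For $\theta_0\le\theta'\le\theta$ and $|s'-s|\le R/4$ it satisfies
$$f(s',\theta')\ge f(s,\theta_0)-C,\qquad f(s,\theta')\le f(s,\theta_0)+2\log N .$$
Hence $|v_s(s,\theta')+\kappa|\les\Gamma:=R^{-1}\log N$. Here $\gamma\les\Gamma\les N/\log N$ and $\Gamma b(s)=1/\log N$.

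Fix $a$ with $|a-\kappa|\les\Gamma$ and let $M(\psi)=\max_{s'}\,(v(s',\psi)+as')$. The maximum point is unique and depends smoothly on $\psi$. At that point the $(s,\theta)$-gradient of $v$ is $\xi=(-a,\ell)$ with $\ell=M'$, and its Hessian is at most $M''e_\theta\otimes e_\theta$. In these variables the equation is
$$D\sigma(\xi):D^2v+D((-\kappa,0),\xi)+\La r^p-\kappa^p=nK^{p-2}\ell\tan\psi\ge0 .$$
By Lemma \ref{eig}, $-(D\sigma)_{\theta\theta}M''\le D((-\kappa,0),\xi)+CN^{p-2}\gamma^2$. For $\Gamma\le\ell\le N$, Taylor's formula gives
$$D((-\kappa,0),\xi)=\tfrac p2\kappa^{p-2}\big(\ell^2+O(\Gamma^2+\ell^3/N)\big),\qquad\kappa^{p-2}/(D\sigma)_{\theta\theta}=1+O(\ell/N).$$
For $\ell\ge N$ we have $-M''\les\ell^2$. So $\vartheta=1/M'$ satisfies
$$\vartheta'\le p/2+C(1+N\vartheta)^{-1}+C\Gamma\vartheta\qquad\text{as long as }\Gamma\vartheta\le1 .$$
Since $M(0+)=-\infty$, we have $\liminf_{\psi\to0}\vartheta=0$. Separating variables, we obtain for $\psi\le b(s)$ first $\vartheta\les\psi$, and then $\vartheta\le p\psi/2+CN^{-1}\log(2+N\psi)+C\Gamma\psi^2$.

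Now choose $a=-v_s(s,\theta')$ and $\psi=\theta'$. We get $\ell(s,\theta')\ges1/\theta'$ and
$$p\,\ell(s,\theta')\ge\frac2{\theta'}-\frac{C\log(2+N\theta')}{N\theta'^2}-C\Gamma .$$
Integration over $(\theta_0,\theta)$ gives $w(s,\theta)^p\ges(N\theta)^2w(s,\theta_0)^p$, and \eqref{goal} follows.
\end{proof}

\section{Antisymmetry of the second eigenfunctions}
Let $\la=\la_2\le\La$. Consider a second eigenfunction that depends only on $(r,\theta)$ and is nondecreasing in $\theta$. Let $U$ be its positive part, and let $\widetilde U$ be its negative part reflected in $\{z=0\}$. Both are nondecreasing in $\theta$. Let $-h(s)$ be the infimum of the latitudes at which $U(e^s,\cdot)>0$, with $h=-\pi/2$ if there are none. Let $y(s)$ be the truncation of $Th(s)$ to $[-t_0,t_0]$, and define $\widetilde y$ from $\widetilde U$ in the same way. The two parts have disjoint positivity sets, so $y+\widetilde y\le0$. Exchanging $U$ and $\widetilde U$ if necessary, we assume that
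\begin{equation}\label{mean}
\int y\,\omega\,ds\le0 .
\end{equation}
Our aim is the following statement.

\begin{proposition}\label{main}
For large $N$, the function $U$ is a multiple of $w$.
\end{proposition}

We begin by locating the nodal set roughly.

\begin{lemma}\label{loc}
Lemma \ref{hole} applies with $\theta_0=-\alpha/2$ to every $Z$ with $0\le Z\le U$.
\end{lemma}
\begin{proof}
Otherwise it applies to $\widetilde U$ with $\theta_0=\alpha/2$. Normalize $\int\widetilde U^p=1$. Let $Y=g^2\widetilde U$, where $g(\theta)$ rises linearly from $0$ at $\alpha/4$ to $1$ at $\alpha/2$. By Lemma \ref{hole}, \eqref{H3}, \eqref{cut}, and \eqref{P1} with $\zeta=\xi_{\widetilde U}$,
$$\int Y^p\ge\tfrac12,\qquad E_\La(Y)\le CN^{p-6/5},\qquad\int Y^pH(\xi_Y)\les N^{p-1}.$$
Let $\widehat W=w(r,\theta-\alpha/8)$, and evaluate $k,\ell$ at the shifted point. Then
$$q[\xi_{\widehat W}]-\La=n\big(\tan\theta-\tan(\theta-\alpha/8)\big)k^{p-2}\ell/r^2\ges N\alpha k^{p-2}\ell .$$
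We claim that
$$N^{p-1}\alpha\,\partial_\theta\log Y\le\ep N^p\alpha^2+C_\ep\big(D(\xi_Y,\xi_{\widehat W})+N\alpha k^{p-2}\ell+\alpha H(\xi_Y)\big).$$
If $\xi_Y$ is not typical, this follows from \eqref{typ}. If it is typical, then either $D(\xi_Y,\xi_{\widehat W})\ges N^p$, or $k\approx N$ and we use $\partial_\theta\log Y\le\ell+|\xi_Y-\xi_{\widehat W}|$. Multiply the claim by $Y^p$ and integrate. Since $\int\partial_\theta(Y^p)=n\int Y^p\tan\theta\ges N\alpha$, \eqref{P1} gives $N^p\alpha^2\les N^{p-6/5}+\alpha N^{p-1}$. This is false, because $N^p\alpha^2=N^{p-1-4\delta}$.
\end{proof}

Next we introduce the comparison family. Fix a smooth cutoff $\chi(\theta)$ equal to $1$ for $\theta\le0.8$ and to $0$ for $\theta\ge1$. For $t\in\R$ let $\bar t$ be the truncation of $t$ to $[-t_0,t_0]$, and put
$$W_t=e^tw\big(r,\theta+\bar t\chi(\theta)/T\big),\qquad\xi_t=\xi_{W_t},\qquad e_t=q[\xi_t]-\La,\qquad F(t)=\min\{|t|,1\}.$$
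We abbreviate $W=W_{t_0}$. The symbol $\xi_0$ will always mean the field of Section 2. From now on, $k$ and $\ell$ are evaluated at the shifted point, so $k\approx|\xi_t|$. Where $W_t>0$,
$$\partial_t\log W_t=1+\one_{|t|<t_0}\chi\ell/T\ge1 .$$
The residual satisfies
\begin{equation}\label{res}
|e_t|(1+\chi\ell/T)\les N^{-\delta}F(t)\big(G(\xi_t)+Nk^{p-1}r^{-1}\one_{r\le1/2}\big).
\end{equation}
Indeed, $e_t=0$ for $\theta\ge1$. For $\theta\le0.8$ we have $e_t=n(\tan\theta-\tan(\theta+\bar t/T))k^{p-2}\ell/r^2$, and \eqref{res} follows from \eqref{typ}, because $\ell\le r\min\{k,|\xi_t-\xi_\Phi|\}$. In the remaining region, Lemma \ref{point} gives $|e_t|\les F(t)T^{-1}(\La+k^p+Nk^{p-1}/r)$ and $\ell\les N$, and we use $N/T^2=N^{-2\delta}$.

\begin{lemma}\label{large}
Let $Z$ be Lipschitz, with $0\le Z\le U$ and $\mu(Z>0)\le2/3$. Let
$$\mathcal I=\{0<\theta+\alpha<c_0/N,\ r\le0.6\}\cup\{0<\theta+\alpha<\beta,\ r>0.6\}.$$
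Then
$$\int Z^pG(\xi_Z)+\int_{\{W>0\}\setminus\mathcal I}Z^pD(\xi_Z,\xi_W)\les E_\la(Z)=\int Z^pD(\xi_Z,\xi_U).$$
\end{lemma}
\begin{proof}
The equality is \eqref{P1}. Put $I=\int Z^pG(\xi_Z)$ and $Y=g^2Z$, where $g$ rises linearly from $0$ to $1$ as $\theta+\alpha$ goes from $\beta/2$ to $\beta$. By \eqref{cut} and Lemma \ref{loc}, $E_\la(Y)\les E_\la(Z)+o(1)I$. Apply \eqref{P1} with $\zeta=\xi_W$. We bound the residual by \eqref{res} and \eqref{H3}, using $Nk^{p-1}/r\le k^p+(N/r)^p$ and $H(\xi_W)\les D(\xi_Y,\xi_W)+H(\xi_Y)$. This gives
\begin{equation}\label{J}
J:=\int Y^pD(\xi_Y,\xi_W)\les E_\la(Y)+o(1)N^{p-1}\int Y^p\les E_\la(Z)+o(1)I .
\end{equation}
Lemma \ref{cheeger}, applied to $(Y/W)^p$, yields
$$N^{p-1}\int_{\K_\alpha}Y^p\les N^{p-3/2}\int Y^p|\xi_Y-\xi_W|\le\ep N^{p-1}\int Y^p+C_\ep J+CN^{-1/2}\int Y^p\big(H(\xi_Y)+H(\xi_W)\big),$$
where the last term accounts for the points at which $\xi_Y$ or $\xi_W$ is not typical. The rest of $\int Z^p$ lies in $\{\rho\le0.8\}$, where $H\ge N^p$, or in $\{\theta\le-\alpha/2\}$, where Lemma \ref{loc} applies. Thus $N^{p-1}\int Z^p\les E_\la(Z)+o(1)I$, and \eqref{H3} gives $I+J\les E_\la(Z)$.

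It remains to cover $\{\theta+\alpha\ge c_0/N,\ r\le0.6\}$. Take instead a cutoff $g$ equal to $1$ there, supported in $\{\theta+\alpha\ge c_0/(2N),\ r\le0.7\}$, with $|\nabla g|\les N/r$. Then $E_\la(g^2Z)\les E_\la(Z)+I$ by \eqref{cut}, \eqref{typ} and \eqref{H3}, and the first inequality in \eqref{J} applies again.
\end{proof}

Since $E_\la(U)=0$, the lemma shows that $\mu(U>0)>2/3$. We can therefore multiply $U$ by a constant so that
\begin{equation}\label{median}
\mu(U>w)\le\tfrac12,\qquad\mu(U<w)\le\tfrac12 .
\end{equation}
Define $\eta(x)$ on $\{U>0\}$ by $U(x)=W_{\eta(x)}(x)$, with $\eta=+\infty$ where $W=0$. It is locally Lipschitz where it is finite, and
\begin{equation}\label{eta}
\xi_U-\xi_\eta=(1+\one_{|\eta|<t_0}\chi\ell/T)\nabla\eta .
\end{equation}
Here $\xi_\eta$ means $\xi_t(x)$ at $t=\eta(x)$. The \emph{excess} is
$$\E(t)=\int_{\eta<t}U^pD(\xi_U,\xi_\eta)<\infty .$$
By \eqref{eta}, $D(\xi_U,\xi_\eta)$ controls both $\ph_{|\xi_U|}(|\nabla\eta|)$ and $\ph_k(|\nabla\eta|)$. Apply Lemma \ref{large} and \eqref{cut} to $Z=g(\eta)^2U$, where $g$ rises from $0$ at $1$ to $1$ at $2$. We obtain
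\begin{equation}\label{top}
\int_{\eta\ge2}U^pG(\xi_U)+\int_{\{2\le\eta<\infty\}\setminus\mathcal I}U^pD(\xi_U,\xi_W)\les\E(2).
\end{equation}

Fix $t\ge2$. Let $A_\tau=\{U>W_\tau\}$ for $\tau>0$ and $A_\tau=\{U<W_\tau\}$ for $\tau<0$, and write
$$\langle f\rangle=\int_{-\infty}^tF(\tau)\int_{A_\tau}W_\tau^pf_\tau\,dx\,d\tau .$$
If $W_\tau^p\mathbf y_\tau$ vanishes where $W_\tau$ does, the divergence theorem and the coarea formula give
\begin{equation}\label{div}
\big|\langle W_\tau^{-p}\dv(W_\tau^p\mathbf y_\tau)\rangle\big|\le\int_{\eta<t}U^pF(\eta)|\mathbf y_\eta||\nabla\eta| .
\end{equation}

\begin{lemma}\label{hardy}
The quantities
$$X=\int U^pF(\eta)^2G(\xi_U),\qquad X_1=\langle G(\xi_\tau)\rangle,\qquad X_2=\langle Nk^{p-1}r^{-1}\one_{r\le1/2}\rangle$$
satisfy $X+X_1+X_2\les\E(t)$.
\end{lemma}
\begin{proof}
All three are finite. Write $\E=\E(t)$ and $F=F(\eta)$. By \eqref{tri}, $\int_{\eta<t}U^pF^2G(\xi_\eta)\les X+\E$.

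\emph{Step 1.} We show that
\begin{equation}\label{flux}
\Pi:=\int_{\eta<t}U^pF|\nabla\eta|\big(|\sigma(\xi_U)-\sigma_0|+|\sigma(\xi_\eta)-\sigma_0|\big)\le\ep X+C_\ep\E .
\end{equation}
If $p\le2$, or on the set where $F=1$, this follows from \eqref{Y1}. Let $p>2$. For $\theta\le1.1$ we have $|\xi_0|\les k$ by Lemma \ref{point}(ii), and \eqref{Y2} applies. For $\theta\ge1.1$ and $|\eta|<1$ we use $|\sigma(\xi)-\sigma_0|\les|\xi|^{p-1}+N^{p-1}\rho$. The first summand is handled by \eqref{Y3} and \eqref{typ}.

For the second summand put $\sqrt f=\min\{|\eta|,(2-|\eta|)^+\}\,\rho\,g(\theta)$, where $g$ rises from $0$ at $1$ to $1$ at $1.1$, and $f=0$ where $U=0$. On $\{f>0\}$ we have $U\approx w$. Let
$$J=N^{p-1}\int w^p\sqrt f\,|\nabla\eta|,\qquad I=N^{2p-2}\int fw^pk^{2-p}.$$
Lemma \ref{point}(v) gives $I\les X+\E+J$, and the Cauchy--Schwarz inequality gives $J\les(I\E)^{1/2}$. Hence $J\le\ep X+C_\ep\E$, which completes the proof of \eqref{flux}.

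\emph{Step 2.} Take $\zeta=\xi_0$ in \eqref{P2}. For $Z=U$, multiply by $F^2$ and integrate. For $Z=W_\tau$, use \eqref{div} and \eqref{res}. By \eqref{ref},
$$X\les\Pi+N^{p-1}\int U^pF^2,\qquad X_1\les\Pi+\langle N^{p-1}\rangle+N^{-\delta}(X_1+X_2).$$
Next use \eqref{div} with $\mathbf y_\tau=g(r)|\xi_\tau|^{p-1}e_r$, where $g=1$ for $r\le1/2$ and $g=0$ for $r\ge0.8$. By Lemma \ref{point}(i),
$$W_\tau^{-p}\dv(W_\tau^p\mathbf y_\tau)\ge cgNk^{p-1}/r-C(N^p+k^p)\one_{r\le0.8}.$$
With \eqref{Y3} and \eqref{typ}, this gives $X_2\les X_1+X+\E$.

\emph{Step 3.} Where $\eta<t$, write $U^pF^2=\int_0^\eta\partial_\tau(F(\tau)^2W_\tau^p)\,d\tau$. By \eqref{H2}, $N^{p-1}\ell/T\les N^{-\delta}G(\xi_\tau)$. Using \eqref{top} where $\eta\ge t$, we get
$$N^{p-1}\int U^pF^2\les\langle N^{p-1}\rangle+N^{-\delta}X_1+\E .$$
By \eqref{median}, Lemma \ref{cheeger} applies to the characteristic function of each $A_\tau$. Outside $\K_{\bar\tau/T}$ we have $\rho\le0.8$ or $W_\tau=0$, and inside it $k\ges N$. So the coarea formula and \eqref{Y3} give
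$$\langle N^{p-1}\rangle\les X_1/N+\int_{\eta<t}U^p\,N^{-1/2}F\,|\nabla\eta|\,k^{p-1}\les X_1/N+\ep X+C_\ep\E .$$
Combining the three steps and taking $\ep$ small proves the lemma.
\end{proof}

To control the nodal set, we describe $\eta$ in the shifted latitude. For $0<\psi<b(s)$, let $\widetilde\eta(s,\psi)$ be the root $\tau\in[-t_0,t_0]$ of the strictly decreasing function $U(r,\psi-\tau/T)-e^\tau w(r,\psi)$. If there is no root, take $t_0$ or $-t_0$ according as this function is positive or negative. Then $\widetilde\eta$ is locally Lipschitz and $\widetilde\eta(s,0+)=y(s)$.

\begin{lemma}\label{trace}
There is $a\in[-t_0,t_0]$ such that
$$I:=\int\sup_{0<\psi<b(s)}(\widetilde\eta-a)^2\,\omega\,ds=o(1)\,T\E(2).$$
The same bound holds with $\widetilde\eta^{\,+}$ in place of $\widetilde\eta-a$.
\end{lemma}
\begin{proof}
In this proof, gradients are taken in $(s,\theta)$ or $(s,\psi)$. Let $g=|\nabla\widetilde\eta|/T$. On $\{|\widetilde\eta|<t_0\}$ the substitution $\theta=\psi-\widetilde\eta/T$ is locally bi-Lipschitz and injective, with inverse $\psi=\theta+\eta/T$. The modulus $J$ of its Jacobian satisfies $J\le1+g$, and $|\nabla\eta|/T=g/J$. Hence $j(|\nabla\eta|/T)J\ge j(g)/2$. By \eqref{eta}, $D(\xi_U,\xi_\eta)\approx r^{-p}\ph_K((T+\ell)|\nabla\eta|/T)$. Also $\cos^n\theta\approx1$ here. Lemma \ref{wedge} therefore gives
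$$\iint_{\psi<b(s)}j(g)\,\omega\,d\psi\,ds\les\E(2).$$
Let $f=(\widetilde\eta-a)|\widetilde\eta-a|$ and let $\bar f(s)$ be its average over $0<\psi<b(s)$. Choose $a$ so that $\bar f(s_0)=0$. We have $|\bar f'|\les b^{-1}\int|\nabla f|\,d\psi$ and $\sup_\psi|f|\le|\bar f|+\int|\nabla f|\,d\psi$. Since $R/b\le\log^2N$, \eqref{1d} yields
$$I\les T\log^2N\iint|\widetilde\eta-a|\,g\,\omega\les T\log^2N\Big(t_0\E(2)+\big(I\E(2)/\gamma\big)^{1/2}\Big),$$
where we treated $g\ge1$ and $g<1$ separately. Thus $I\les(t_0\log^2N+T\gamma^{-1}\log^4N)\,T\E(2)$. Finally, \eqref{mean} gives $(a^+)^2\int\omega\le I$, which proves the last assertion.
\end{proof}

The next lemma is Weierstrass's formula (see \cite{GH}) for the approximate field $\{W_\tau\}$.

\begin{lemma}\label{weier}
For every $t\ge2$ we have $\frac12\E(t)\le\int_{A_t}W_t^pD(\xi_W,\xi_U)$.
\end{lemma}
\begin{proof}
Let $V=\min\{U,W_t\}$, and write $L(Z)=|\nabla Z|^p-\La Z^p$ and $\dot W_\tau=\partial_\tau W_\tau$. Put
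$$S(x)=p\int_{0<W_\tau(x)<V(x)}\dot W_\tau\,\sigma(\nabla W_\tau)\,d\tau .$$
If $|\theta|<\alpha$, then $W_\tau(x)$ becomes positive at $\tau=-T\theta$. Let $J(x)$ be the value of $|\nabla W_\tau(x)|^p$ at that moment, and put $J=0$ for $|\theta|\ge\alpha$. We have
$$\partial_\tau L(W_\tau)=p\dv\big(\dot W_\tau\sigma(\nabla W_\tau)\big)+e_\tau\partial_\tau(W_\tau^p).$$
Differentiating $S$, including both limits of integration, we obtain on $\{V>0\}$
$$L(V)=\one_{\eta<t}U^pD(\xi_U,\xi_\eta)+\dv S+\int_{0<W_\tau<V}e_\tau\partial_\tau(W_\tau^p)\,d\tau-(p-1)J .$$
Since $|S|/V$ is bounded, testing with $\min\{V/\ep,1\}$ shows that $\int\dv S=0$. Subtract the same identity for $w$ in place of $V$. This gives
$$E_\La(V)=\E(t)+\int_{-\infty}^t\operatorname{sgn}\tau\int_{A_\tau}e_\tau\partial_\tau(W_\tau^p)\,dx\,d\tau-\frac{p-1}T\int g(y)\,\omega\,ds,$$
where $g(y)=\int_0^ye^{p\tau}\cos^n(\tau/T)\,d\tau$. The second term is $O(N^{-\delta})\E(t)$ by \eqref{res} and Lemma \ref{hardy}.

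Let $\bar y\le0$ be the mean of $y$ with respect to $\omega$. Since $g(\bar y)\le0$ and $|g''|\les1$ on $[-t_0,t_0]$, Taylor's formula and Lemma \ref{trace} give
$$\int g(y)\,\omega\le C\int(y-\bar y)^2\omega=o(1)\,T\E(2).$$
Hence $E_\La(V)\ge\frac12\E(t)$. On the other hand, $E_\La(V)\le E_\la(V)=\int V^pD(\xi_V,\xi_U)$ by \eqref{P1}, and $V=U$ outside $A_t$.
\end{proof}

\begin{lemma}\label{inner}
We have $\int_{A_{t_0}\cap\mathcal I}W^pH(\xi_W)=o(1)\,\E(2)$.
\end{lemma}
\begin{proof}
On the part of $\mathcal I$ where $r\le0.6$, Lemma \ref{point}(iv) gives $W^pH(\xi_W)\,dx\les\omega\,ds\,d\psi$, with $\psi=\theta+\alpha<c_0/N$. At the points of $A_{t_0}$ we have $\widetilde\eta=t_0$. By Lemma \ref{trace}, this part contributes at most $CN^{-1}t_0^{-2}T\E(2)=o(1)\E(2)$.

For the other part, let $3t_0/4<\tau<t_0$ and $\psi=\theta+\tau/T$. Let $g(r,\psi)$ be a cutoff equal to $1$ on $\{r\ge0.6,\ \psi\le\beta\}$ and supported in $\{r\ge0.55,\ \psi\le2\beta\}$, with $|\nabla g|\les1/\beta$. Put $f=g^{\max\{2,p\}}$. Since $U$ is nondecreasing in $\theta$, the point $(r,\psi-\tau/T)$ lies in $A_\tau$ whenever $(r,\psi-\alpha)$ lies in $A_{t_0}$. Between these two points the polar components of $\xi_0$ change by $O(N\alpha)$, and $\chi_0$ changes by $O(\alpha^2)$. So the integral in question is at most $CM_\tau$, where $M_\tau=\int_{A_\tau}fW_\tau^pG(\xi_\tau)$.

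Multiply \eqref{P2}, with $Z=W_\tau$ and $\zeta=\xi_0$, by $f$ and integrate over $A_\tau$. By \eqref{Y1},
$$|\nabla f||\sigma(\xi_\tau)-\sigma_0|\le\ep fH(\xi_\tau)+C_\ep N^{p-2}\beta^{-2}.$$
Together with \eqref{ref} and \eqref{res}, this gives
$$M_\tau\les\int_{\{\eta=\tau\}}fU^p|\sigma(\xi_\tau)-\sigma_0|+N^{p-2}\beta^{-2}\int_{A_\tau\cap\{\theta\le-\alpha/2\}}U^p .$$
Let $Z=g_1(\eta)^2U$, where $g_1$ rises from $0$ at $t_0/2$ to $1$ at $3t_0/4$. By \eqref{cut}, $E_\la(Z)\les t_0^{-2p}\E(2)$. By Lemmas \ref{loc} and \ref{large}, the last term above is $O(N^{-1/5+2p\delta})\E(2)$.

On the support of $f$, Lemma \ref{thick} and \eqref{eta} give $|\nabla\eta|\les T\beta|\xi_U-\xi_\eta|$. By the coarea formula, \eqref{Y1} and Lemma \ref{hardy}, the average over $\tau$ of the first term is at most
$$Ct_0^{-1}T\beta\big(\E(2)+t_0^{-2}X\big)\les N^{4\delta-0.05}\E(2).$$
Both exponents of $N$ are negative.
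\end{proof}

\noindent{\bf Proof of Proposition \ref{main}.}
Let $L$ be a large constant. We average the inequality of Lemma \ref{weier} over $2<t<L+2$. On $\mathcal I$ we use $D(\xi_W,\xi_U)\les H(\xi_W)+H(\xi_U)$. Where $W>0$, we have $W_t=e^{t-\eta}U$ on $A_t$, and so
$$\int_2^\infty W_t^p\one_{A_t}\,dt\le U^p\one_{\eta>2}.$$
From \eqref{top} and Lemma \ref{inner} we conclude that
$$\E(2)\le\big(C/L+e^{p(L+2)}o(1)\big)\E(2).$$
Choose first $L$ and then $N$ large. Then $\E(2)=0$, and Lemma \ref{hardy} gives $X=0$. Thus $U=w$ on $\{U>0\}$. Since $U$ is continuous and $B^+$ is connected, $U=w$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
Let $u$ be any second eigenfunction. Let $U_+$ and $U_-$ be the spherical symmetrizations of $u^+$ about the north pole and of $u^-$ about the south pole. They are Lipschitz, their positivity sets are disjoint, and their Rayleigh quotients are at most $\la_2$ \cite{Baernstein}. By Proposition \ref{char}, $aU_+-bU_-$ is a second eigenfunction for some $a,b>0$. By Proposition \ref{main}, one of $U_\pm$ is a first eigenfunction of the corresponding half-ball. Hence $\la_2=\tau_1$. The other is supported in the opposite half-ball and has Rayleigh quotient at most $\tau_1$, so it is a first eigenfunction as well.

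It remains to undo the symmetrization. We may assume that $U_+=w$. Then $u^+$ and $w$ are equimeasurable on each sphere and have the same energy. Since $w_\theta>0$, we may regard $w_r$ and the length $|\nabla_Sw|$ of the spherical gradient as functions of $(r,w)$. Take conditional means on $\{u>0\}$ with respect to $(r,u)$. By equimeasurability, the mean of $u_r$ is $w_r$. By the coarea formula and the isoperimetric inequality on the sphere, the mean of $|\nabla_Su|$ is at least $|\nabla_Sw|$. As the energies are equal, the strict convexity of $|\xi|^p$ forces $u_r=w_r$ and $|\nabla_Su|=|\nabla_Sw|$ almost everywhere, at corresponding levels.

Write $u^+(x)=w(r,\Theta(x))$ with $0\le\Theta\le\pi/2$. The function $\Theta$ is continuous on $B\setminus\{0\}$. Where $0<\Theta<\pi/2$, it satisfies $\Theta_r=0$ and $|\nabla_S\Theta|=1$. So it is a $1$-Lipschitz function on the unit sphere, and it equals $\pi/2$ at some point $e$. Hence $\Theta\ge\pi/2-\operatorname{dist}(\cdot,e)$, and equimeasurability gives $\Theta=(\pi/2-\operatorname{dist}(\cdot,e))^+$. Thus $u^+$ is a rotation of $w$. In the same way, $u^-$ is a multiple of a rotation of $w$, necessarily on the opposite half-ball. Since $u\in C^1(B)$, Hopf's lemma shows that this multiple is $1$. \qed

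\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
The first assertion follows from Theorem \ref{T1} and \eqref{chain}. For the second, apply Proposition \ref{char} to the difference of nonnegative first eigenfunctions of $\Omega_1$ and $\Omega_2$. \qed

\begin{remark}\rm (Open problems)
\begin{enumerate}
\item We expect Theorem \ref{T1} to hold in every dimension. Our proof needs a parameter $T$ with $N^{1/2}\ll T\ll N^{2/3}$, so it gives no information when, for instance, $N=3$.
\item Can $N_0$ be chosen independently of $p$? We have not controlled the constants as $p\to1$ or $p\to\infty$.
\item Is $\mu_{N+2}>\tau_1$? Together with Theorem \ref{T2}, this would show that the multiplicity of $\la_2$ is exactly $N$.
\end{enumerate}
\end{remark}

\end{document}
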